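\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\Int}{Int}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\title{Flattened surfaces, billiards and Anosov geodesic flows:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kourganoff proved that the geodesic flow of a surface which is flattened onto a billiard table converges to the billiard flow, and that it becomes Anosov if the table is dispersing and has finite horizon. We give short, self-contained proofs of both theorems, under the original hypotheses. The reflection law comes from one Euler--Lagrange equation and the conservation of energy. The Anosov property comes from a pointwise bound on the Gaussian curvature, and requires no study of collisions, grazing or not.
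\end{abstract}

\section{Introduction}

\subsection{Geodesic flows and billiards}

The idea that a billiard table is a very thin closed surface goes back to 1927, when Birkhoff~\cite{Bir} viewed the ellipse as a degenerate ellipsoid. In 1963, Arnold~\cite{Arn} used the same picture to predict that convex obstacles should act like negative curvature, and in 1970 Sinai~\cite{Sin} established the hyperbolicity of dispersing billiards by a direct method. In 2015, Kourganoff~\cite[Theorems 4 and 5]{Kou} turned the picture into two theorems. The first says that the geodesic flow of a flattened surface tends to the billiard flow, away from tangential collisions. The second says that over a dispersing table with finite horizon, this geodesic flow is eventually Anosov, even though the surface may keep some positive curvature.

His proofs follow a geodesic through several nested zones near the wall, using estimates on the normal curvatures in each zone. Transversal and grazing geodesics are treated separately, and both cases are needed for the second theorem. The grazing case is delicate, because a limit of geodesics may slide along an obstacle.

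In this paper, we show that the second theorem needs neither case. Let $\epsilon$ be the flattening factor and $\rho$ the horizontal distance to the walls. The curvature is at most $O(\epsilon^2)$ everywhere, and near the walls it is at most $-a\epsilon^2/(\rho+\epsilon^2)^2$, with $a>0$. Fix a small $\delta$, and let $\epsilon^2\leq\delta$. \emph{Any} unit speed curve which reaches $\{\rho<\delta\}$ spends a time at least $\delta$ in $\{\rho<2\delta\}$. There it collects negative curvature of order at least $\epsilon^2/\delta$, which outweighs the positive curvature. Thus it is enough to know that geodesics come close to the walls: what they do there is irrelevant. We also give a short proof of the first theorem, which makes no estimate on normal curvatures.

\bigskip\noindent{\bf Earlier work.} The plan of balancing a little positive curvature against the negative curvature enforced by finite horizon, through the Riccati equation, is that of Donnay and Pugh~\cite{DP} and of~\cite{Kou}; see also Donnay and Visscher~\cite{DV}. Our coordinates near a wall are a version of Whitney's normal form for a fold~\cite{Whi}. The near conservation of the tangential velocity is already a step in~\cite{Kou}, as it is in the theory of soft billiards~\cite{TRK}. Our way of obtaining it is closest to~\cite{KouS}, where spherical billiards are approximated using tubes of revolution, so that Clairaut's integral is available. We observe that without any symmetry, the corresponding momentum is still uniformly Lipschitz.

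Limits of geodesics given by the Arzel\`a--Ascoli theorem are mentioned in the introduction of~\cite{Kou}. Giannetto~\cite{Gia} uses them to approximate short billiard trajectories in any dimension, assuming a uniform lower curvature bound or a uniform minimizing property. Finamore and Leguil~\cite{FL} start from Kourganoff's theorems and study the limiting metric space, also with the help of a normal form near the walls. Finally, the hyperbolicity criterion which we use (Lemma~\ref{criterion}) is an instance of the classical method of quadratic forms of Lewowicz~\cite{Lew} and Wojtkowski~\cite{Woj}. It replaces the Riccati criterion quoted in~\cite{Kou} and proved in~\cite{KouH}; we include its proof.

\subsection{Mechanical linkages}

Kourganoff applied his second theorem to obtain an Anosov linkage with explicit edge lengths. This amounts to checking Assumptions \ref{A1}--\ref{A4} below for its configuration space~\cite[Section 5]{Kou}, and we do not repeat that verification. The surface which arises there has self-intersections, so we work throughout with immersed surfaces. They need not be orientable.

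\section{Main results}

Let $B$ be the Euclidean plane $\mathbb R^2$ or the flat torus $\mathbb T^2$.

\begin{definition}
A \emph{smooth billiard table} is a compact domain $D\subseteq B$ with smooth boundary. The components of $\partial D$ are its \emph{walls}. If $\Gamma(s)$ is a wall parametrized by arclength and $N(s)$ is its unit normal pointing into $D$, the \emph{curvature} $\kappa$ of the wall is given by $\Gamma''=\kappa N$. We write $\Psi_t$ for the billiard flow.
\end{definition}

Let $\Sigma$ be a closed surface and $(\pi,z):\Sigma\to B\times\mathbb R$ a smooth immersion such that $D=\pi(\Sigma)$ is a smooth billiard table. Let $e_z$ be the vertical unit vector and $F=\pi^{-1}(\partial D)$. For $\epsilon\in(0,1]$, the flattened surface $\Sigma_\epsilon$ is given by the immersion $(\pi,\epsilon z)$. We identify it with $\Sigma$ endowed with the induced metric
\[ g_\epsilon=\abs{d\pi}^2+\epsilon^2dz^2. \]
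For a nonzero $p\in T_q\Sigma$, let $\Phi^\epsilon_t(q,p)$ be the position and velocity at time $t$ of the unit speed $g_\epsilon$-geodesic which leaves $q$ in the direction $p$. If $q\notin F$ and $d\pi(p)\neq0$, let $\pi_*(q,p)=(\pi(q),d\pi(p)/\abs{d\pi(p)})$.

Let $A$ be the set of all $(t,q,p)\in\mathbb R\times T^1\Sigma$ such that the billiard trajectory of $\pi_*(q,p)$ between the times $0$ and $t$ has both ends in $\Int D$ and no tangential collision. Such a trajectory has finitely many collisions (they can only accumulate at a tangency), and by transversality $\Psi_t\circ\pi_*(q,p)$ is continuous on $A$.

The following statements are Theorems 4 and 5 of~\cite{Kou}.

\begin{thm}\label{thmConv}
Suppose that:
\begin{enumerate}
\item\label{A1} the vector $e_z$ is not tangent to $\Sigma$ at any point outside $F$;
\item\label{A2} at each $q\in F$, the local section of $\Sigma$ by the plane $q+\mathrm{Vect}(e_z,(T_q\Sigma)^\bot)$ has nonzero curvature.
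\end{enumerate}
Then, as $\epsilon\to0$,
\[ \pi_*\circ\Phi_t^\epsilon(q,p)\longrightarrow\Psi_t\circ\pi_*(q,p), \]
uniformly for $(t,q,p)$ in any compact subset of $A$.
\end{thm}

\begin{thm}\label{thmAnosov}
Suppose moreover that $B=\mathbb T^2$ and that:
\begin{enumerate}
\setcounter{enumi}{2}
\item\label{A3} $\kappa<0$ on every wall;
\item\label{A4} no complete geodesic of $\mathbb T^2$ is contained in $D$ (finite horizon).
\end{enumerate}
Then the geodesic flow of $g_\epsilon$ is Anosov for all sufficiently small $\epsilon>0$.
\end{thm}

\bigskip\noindent{\bf Structure of the proofs.} Both theorems rely on two elementary lemmas, which give coordinates near $F$ (Lemma~\ref{fold}) and describe limits of geodesics away from $F$ (Lemma~\ref{limit}). For Theorem~\ref{thmConv}, we then check the reflection law (Proposition~\ref{reflection}). For Theorem~\ref{thmAnosov}, we bound the curvature (Lemma~\ref{curvature}) and write down a strict subsolution of the Riccati equation. The second proof uses neither Proposition~\ref{reflection} nor Theorem~\ref{thmConv}.

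\bigskip\noindent{\bf A question.} Kourganoff asks whether Assumption~\ref{A2} is needed. A remark at the end of the paper shows that it cannot be dropped from Theorem~\ref{thmAnosov}. We do not address this question for Theorem~\ref{thmConv}.

\section{Proof of Theorem~\ref{thmConv}}

From now on, Assumptions \ref{A1} and \ref{A2} hold. For $q\in\Sigma$, let $\rho(q)$ be the distance from $\pi(q)$ to $\partial D$.

\begin{lemma}\label{fold}
Let $q\in F$, and parametrize the wall through $\pi(q)$ so that $\Gamma(0)=\pi(q)$. There are smooth coordinates $(s,r)$ on $\Sigma$, centered at $q$, in which
\[ \pi(s,r)=\Gamma(s)+r^2N(s). \]
In these coordinates, $\rho=r^2$ and
\begin{equation}\label{eqMetric}
g_\epsilon=h^2ds^2+4r^2dr^2+\epsilon^2dz^2,\qquad\text{where } h=1-\kappa(s)r^2 .
\end{equation}
\end{lemma}

\begin{proof}
Near $q$ we have $\pi=\Gamma(s)+\rho N(s)$, where $s$ and $\rho\geq0$ are smooth functions on $\Sigma$. As $\rho$ is minimal at $q$, we have $d\rho_q=0$. Since $(s,\rho,z)$ is an immersion, $(s,z)$ are coordinates near $q$, and $T_q\Sigma$ is spanned by $\Gamma'(0)$ and $e_z$. The section in Assumption~\ref{A2} is therefore the graph of $z\mapsto\rho(0,z)$, so $\rho_{zz}(q)>0$.

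By the implicit function theorem, $\rho_z$ vanishes along a smooth curve $z=\zeta(s)$ through $q$. On this curve $e_z$ is tangent to $\Sigma$, so $\rho=0$ by Assumption~\ref{A1}. Taylor's formula gives $\rho=\beta(s,z)(z-\zeta(s))^2$ with $\beta$ smooth and positive, and we take $r=\sqrt\beta\,(z-\zeta(s))$. Formula~\eqref{eqMetric} follows from $N'=-\kappa\Gamma'$.
\end{proof}

\begin{lemma}\label{limit}
Let $\epsilon_n\to0$, and let $\gamma_n:\mathbb R\to\Sigma$ be a unit speed geodesic of $g_{\epsilon_n}$. Along a subsequence, the curves $c_n=\pi\circ\gamma_n$ converge locally uniformly to a curve $c:\mathbb R\to D$. On any interval where $c$ stays in $\Int D$, it is a straight line with unit speed, and $\dot c_n\to\dot c$ locally uniformly.
\end{lemma}

\begin{proof}
The $c_n$ are $1$-Lipschitz, so the Arzel\`a--Ascoli theorem gives $c$. By Assumption~\ref{A1}, the part of $\Sigma$ above a compact subset of $\Int D$ is covered by finitely many graphs $z=z(x,y)$ with bounded first and second derivatives. On these, $g_\epsilon=dx^2+dy^2+O(\epsilon^2)$ in the $C^1$ norm, so the Christoffel symbols are $O(\epsilon^2)$. Hence $\abs{\dot c_n}\to1$ and $\ddot c_n\to0$ uniformly on every compact interval where $c$ stays in $\Int D$. The lemma follows.
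\end{proof}

\begin{prop}\label{reflection}
If the limit $c$ in Lemma~\ref{limit} reaches a wall along a segment transversal to this wall, then it leaves along the reflected segment.
\end{prop}

\begin{proof}
Let the collision take place at time $0$. Further extractions do not change $c$, so we may assume that $\gamma_n(0)$ tends to some $q\in F$. Let $U$ be a small closed square centered at $q$ in the coordinates of Lemma~\ref{fold}, on which $h\geq1/2$. The compact set $\pi(\partial U)$ does not contain $\pi(q)$, and the $c_n$ are $1$-Lipschitz. Thus there is an interval $I=[-\tau,\tau]$ such that $\gamma_n(I)\subseteq U$ for all large $n$.

On $I$, write $\gamma_n=(s_n,r_n)$ and $c=\Gamma(s_\infty)+\rho_\infty N(s_\infty)$. Then $s_n\to s_\infty$ and $r_n^2\to\rho_\infty$ uniformly, and $\rho_\infty(0)=0$. We often omit the index $n$; all bounds are uniform in $n$ and $t\in I$. By~\eqref{eqMetric} and the inequality $g_\epsilon\geq\epsilon^2g_1$, the quantities $\dot s$, $\epsilon\dot z$ and $\epsilon\dot r$ are bounded.

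\emph{The tangential velocity is continuous.} Consider the momentum
\[ P=g_\epsilon(\dot\gamma,\partial_s)=h^2\dot s+\epsilon^2z_s\dot z=h^2\dot s+O(\epsilon). \]
The Euler--Lagrange equation for the variable $s$ reads
\[ \dot P=hh_s\dot s^2+(\epsilon\dot z)\,(z_{ss}\,\epsilon\dot s+z_{sr}\,\epsilon\dot r), \]
and its right-hand side is bounded. By the Arzel\`a--Ascoli theorem, we may assume that $P_n$ converges uniformly on $I$. So does $h\circ\gamma_n$, and hence so does $\dot s_n$. Therefore $s_\infty$ is $C^1$ on $I$, and $\dot s_n\to\dot s_\infty$ uniformly. The number $\dot s_\infty(0)$ is the tangential component of the incoming velocity, so $\abs{\dot s_\infty(0)}<1$ by transversality.

\emph{The limit leaves the wall at once.} Since $h(q)=1$, after reducing $\tau$ we find $m>0$ such that, on $I$ and for large $n$,
\[ 2\abs{r\dot r}+\epsilon\abs{\dot z}\;\geq\;\sqrt{1-h^2\dot s^2}\;\geq\;2m . \]
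Now $\epsilon\abs{\dot z}\leq C\epsilon\abs{\dot r}+O(\epsilon)$ with $C=\max_U\abs{z_r}$, so for large $n$
\[ (2\abs r+C\epsilon)\abs{\dot r}\geq m. \]
The left-hand side is $\lvert\dot\theta_n\rvert$, where $\theta_n=r\abs r+C\epsilon r$ is a $C^1$ function of $t$. By the mean value theorem, $\abs{\theta_n(t)-\theta_n(0)}\geq m\abs t$. As $\abs{\theta_n}\to\rho_\infty$ and $\rho_\infty(0)=0$, we obtain $\rho_\infty(t)\geq m\abs t$ on $I$.

Thus $c$ lies in $\Int D$ for $0<t\leq\tau$, where it is a unit speed segment by Lemma~\ref{limit}. Its velocity points into $D$ and has the same tangential component $\dot s_\infty(0)$ as the incoming one. This is the reflection law.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmConv}]
Let $\epsilon_n\to0$ and $(t_n,q_n,p_n)\to(t,q,p)$ in $A$. Since the expected limit is continuous on $A$, it suffices to show that, along a subsequence, $\pi_*\circ\Phi^{\epsilon_n}_{t_n}(q_n,p_n)$ is defined and tends to $\Psi_t\circ\pi_*(q,p)$.

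Apply Lemma~\ref{limit} to the geodesics issued from $(q_n,p_n)$. As $\pi(q)\in\Int D$, their limit satisfies $(c(0),\dot c(0))=\pi_*(q,p)$. Now use Lemma~\ref{limit} between collisions and Proposition~\ref{reflection} at each of the finitely many collisions, with time reversed if $t<0$. This shows that $c$ is the billiard trajectory between the times $0$ and $t$. In particular $c(t)\in\Int D$, so Lemma~\ref{limit} gives
\[ (c_n(t_n),\dot c_n(t_n))\longrightarrow(c(t),\dot c(t))=\Psi_t\circ\pi_*(q,p). \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thmAnosov}}

In this section, all four assumptions hold. Let $K_\epsilon$ be the Gaussian curvature of $g_\epsilon$.

\begin{lemma}\label{curvature}
There are constants $a,b>0$ such that, on all of $\Sigma$ and for all $\epsilon\in(0,1]$,
\[ K_\epsilon\leq\epsilon^2\left(b-\frac a{(\rho+\epsilon^2)^2}\right). \]
\end{lemma}

\begin{proof}
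Let $(\nu,H)\in\mathbb R^2\times\mathbb R$ be a local unit normal to $\Sigma_1$, and let $w=(H^2+\epsilon^2\abs\nu^2)^{1/2}$. Flattening multiplies the horizontal part of a cross product by $\epsilon$ and preserves its vertical part. Hence it multiplies the area element by $w$, and the unit normal to $\Sigma_\epsilon$ is $(\epsilon\nu,H)/w$. Pairing this normal with the second derivatives of $(\pi,\epsilon z)$, we see that the second fundamental form is multiplied by $\epsilon/w$. The curvature is the quotient of the determinants of the two fundamental forms, which gives the classical formula
\begin{equation}\label{eqK}
K_\epsilon=\epsilon^2\,\frac{K_1}{w^4}.
\end{equation}

Near a point of $F$, use the coordinates of Lemma~\ref{fold}. Along $r=0$, the vector $(N(s),0)$ is normal to $\Sigma_1$, and $\pi_{ss}=\kappa N$, $\pi_{sr}=0$, $\pi_{rr}=2N$. The second fundamental form there is $\kappa\,ds^2+2\,dr^2$, so $K_1<0$ on $F$ by Assumption~\ref{A3}. Moreover $H$ vanishes along $r=0$, so $H^2=O(r^2)=O(\rho)$ and $w^2=O(\rho+\epsilon^2)$. As $F$ is compact, there are an open neighborhood $W$ of $F$ and a constant $a>0$, both independent of $\epsilon$, such that
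\[ \frac{K_1}{w^4}+\frac a{(\rho+\epsilon^2)^2}\leq0\quad\text{on }W. \]
On the compact set $\Sigma\setminus W$, both $\rho$ and $\abs H$ are bounded away from $0$, the latter by Assumption~\ref{A1}. There, the same expression is at most some $b>0$ independent of $\epsilon$.
\end{proof}

Next we recall the classical criterion mentioned in the introduction.

\begin{lemma}\label{criterion}
Let $M$ be a closed Riemannian surface with curvature $K$. Let $u:T^1M\to\mathbb R$ be a continuous function with a continuous derivative $\dot u$ along the geodesic flow. If $\dot u+u^2+K<0$ everywhere, then the geodesic flow is Anosov.
\end{lemma}

\begin{proof}
The tangent bundle of $T^1M$ is the direct sum of the flow direction and an invariant plane bundle. A vector $\xi$ of this plane bundle evolves as $\xi(t)=(j(t),j'(t))$, where $j''+Kj=0$ is the equation of normal Jacobi fields. Put $\eta=j'-uj$, and consider the continuous norm $\norm\xi^2=j^2+\eta^2$ and the quadratic form $Q(\xi)=j\eta$. Neither depends on the orientation of the normal to the geodesic. With $f=-(\dot u+u^2+K)$ and $\mu=\min(1,\min f)>0$, we have
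\[ j'=uj+\eta,\qquad\eta'=fj-u\eta,\qquad Q'=\eta^2+fj^2\geq\mu\norm\xi^2\geq2\mu\abs Q. \]

In each plane, let $E^s$ be the set of all $\xi$ such that $Q(\xi(t))\leq0$ for all $t\geq0$. It contains a unit vector, because the sets $\{\xi:\norm\xi=1,\ Q(\xi(t))\leq0\}$ are compact, nonempty, and decrease with $t$. For $\xi\in E^s$ and $t\geq0$,
\[ \norm{\xi(t)}^2\leq C\int_t^{t+1}\norm{\xi(\tau)}^2d\tau\leq\frac C\mu\abs{Q(\xi(t))}\leq\frac C\mu\,e^{-2\mu t}\norm{\xi}^2, \]
where $C$ depends only on bounds for $u$ and $f$. Conversely, if $\xi(t)\to0$ as $t\to+\infty$, then $Q(\xi(t))$ increases to $0$, so $\xi\in E^s$. Thus $E^s=\{\xi:\xi(t)\to0\}$ is a nonzero linear subspace, invariant and uniformly contracted by the flow.

Reversing time, the condition $Q(\xi(t))\geq0$ for all $t\leq0$ defines a nonzero invariant subspace $E^u$, uniformly contracted in the past. Since $Q(\xi(t))$ is strictly increasing when $\xi\neq0$, we have $E^s\cap E^u=\{0\}$. So $E^s$ and $E^u$ are complementary lines, and the flow is Anosov.
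\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmAnosov}]
There is $T>0$ such that $D$ contains no straight segment of length $T$. Otherwise, longer and longer segments, parametrized from their midpoints, would subconverge to a complete geodesic in the compact set $D$, against Assumption~\ref{A4}. With $a$ and $b$ from Lemma~\ref{curvature}, put
\[ \delta=\min\left(T,\frac a{9(b+1)T}\right),\qquad k=b-\frac a{(\rho+\delta)^2}. \]
The function $k$ is continuous on $\Sigma$ and independent of $\epsilon$, and $K_\epsilon\leq\epsilon^2k$ as soon as $\epsilon^2\leq\delta$.

For small $\epsilon$, every unit speed $g_\epsilon$-geodesic $\gamma:[0,T]\to\Sigma$ meets $\{\rho<\delta\}$. Indeed, by Lemma~\ref{limit}, a sequence of counterexamples with $\epsilon_n\to0$ would produce a straight segment of length $T$ in $D$. Since $\rho\circ\gamma$ is $1$-Lipschitz, it is then at most $2\delta$ on a subinterval of $[0,T]$ of length $\delta$. Hence
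\begin{equation}\label{eqMean}
\frac1T\int_0^Tk(\gamma(t))\,dt\leq b-\frac1T\cdot\frac{a\delta}{(3\delta)^2}\leq-1.
\end{equation}

For a $g_\epsilon$-unit vector $v$, let $\gamma_v$ be the geodesic with initial velocity $v$, and define
\[ u(v)=\frac{\epsilon^2}T\int_0^T(T-t)\,k(\gamma_v(t))\,dt. \]
This function is continuous, and $\abs u\leq\epsilon^2T\max\abs k$. Its value at $\dot\gamma_v(\tau)$ is $\frac{\epsilon^2}T\int_\tau^{\tau+T}(T+\tau-t)\,k(\gamma_v(t))\,dt$, so it has the continuous derivative
\[ \dot u(v)=-\epsilon^2k(\gamma_v(0))+\frac{\epsilon^2}T\int_0^Tk(\gamma_v(t))\,dt \]
along the flow. By~\eqref{eqMean} and the inequality $K_\epsilon\leq\epsilon^2k$,
\[ \dot u+u^2+K_\epsilon\leq-\epsilon^2+\epsilon^4T^2\max k^2 . \]
The right-hand side is negative for small $\epsilon$, and Lemma~\ref{criterion} applies.
\end{proof}

\begin{remark}
Theorem~\ref{thmAnosov} is false without Assumption~\ref{A2}. Take a table satisfying Assumptions \ref{A3} and \ref{A4}, and write it as $D=\{\varphi\geq0\}$, where $\varphi:\mathbb T^2\to\mathbb R$ is smooth and has $0$ as a regular value. The smooth surface $\Sigma=\{z^4=\varphi(x,y)\}$ satisfies Assumption~\ref{A1}. The set $F=\partial D\times\{0\}$ is the fixed point set of the isometry $z\mapsto-z$, so it consists of closed geodesics of every $g_\epsilon$. Along $F$, the vector $e_z$ is tangent to $\Sigma$ and lies in the kernel of the Hessian of $\varphi-z^4$. Hence $K_1=0$ on $F$, and $K_\epsilon=0$ on $F$ by~\eqref{eqK}, which holds for any immersed surface. These closed geodesics carry a nonzero parallel normal Jacobi field, so the flow is not Anosov for any $\epsilon$.
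\end{remark}

\begin{thebibliography}{Kou16b}

\bibitem[Arn63]{Arn} V.~I. Arnold. Small denominators and problems of stability of motion in classical and celestial mechanics. \emph{Russian Math. Surveys}, 18(6):85--191, 1963.

\bibitem[Bir27]{Bir} G.~D. Birkhoff. \emph{Dynamical Systems}. Amer. Math. Soc. Colloquium Publications 9, 1927.

\bibitem[DP03]{DP} V.~Donnay and C.~Pugh. Anosov geodesic flows for embedded surfaces. \emph{Ast\'erisque}, 287:61--69, 2003.

\bibitem[DV18]{DV} V.~Donnay and D.~Visscher. A new proof of the existence of embedded surfaces with Anosov geodesic flow. arXiv:1808.01336, 2018.

\bibitem[FL25]{FL} D.~Finamore and M.~Leguil. A CAT(0)-approach to the marked length spectral rigidity of Sinai billiards. arXiv:2510.18983, 2025.

\bibitem[Gia26]{Gia} D.~Giannetto. A correspondence between billiards and geodesics. arXiv:2602.02938, 2026.

\bibitem[Kou15]{Kou} M.~Kourganoff. Anosov geodesic flows, billiards and linkages. arXiv:1503.04305, 2015; \emph{Comm. Math. Phys.}, 344:831--856, 2016. We use the numbering of the arXiv version.

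\bibitem[Kou16a]{KouH} M.~Kourganoff. Uniform hyperbolicity in nonflat billiards. arXiv:1605.00290, 2016.

\bibitem[Kou16b]{KouS} M.~Kourganoff. Embedded surfaces with Anosov geodesic flows, approximating spherical billiards. arXiv:1612.05430, 2016.

\bibitem[Lew83]{Lew} J.~Lewowicz. Lyapunov functions and stability of geodesic flows. In \emph{Geometric Dynamics}, Lecture Notes in Math. 1007. Springer, 1983.

\bibitem[Sin70]{Sin} Ya.~G. Sinai. Dynamical systems with elastic reflections. \emph{Russian Math. Surveys}, 25(2):137--189, 1970.

\bibitem[TRK98]{TRK} D.~Turaev and V.~Rom-Kedar. Elliptic islands appearing in near-ergodic flows. \emph{Nonlinearity}, 11:575--600, 1998.

\bibitem[Whi55]{Whi} H.~Whitney. On singularities of mappings of Euclidean spaces. I. Mappings of the plane into the plane. \emph{Ann. of Math.}, 62:374--410, 1955.

\bibitem[Woj00]{Woj} M.~P. Wojtkowski. Magnetic flows and Gaussian thermostats on manifolds of negative curvature. \emph{Fund. Math.}, 163:177--191, 2000.

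\end{thebibliography}

\end{document}
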